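\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1.} }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large The large deviation function of slow fronts}

\medskip

{\Large in a branching Brownian motion with coalescence or selection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.} We determine the lower large deviation function of the front in a branching Brownian motion with coalescence, and in the noisy F-KPP equation, when the population density $N$ is large. It equals $N$ times an explicit variational expression, at every speed up to the Brunet--Derrida speed. We show that a front conditioned on a given slow positive speed takes the shape of a travelling wave, as predicted by Meerson and Sasorov. We also obtain the corresponding function for the $N$-BBM at nonnegative speeds.
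\par}

\section{Introduction}

Since the work of McKean \cite{McKean}, the position $X_{\max}(t)$ of the rightmost particle of a branching Brownian motion (BBM) has been the basic example of a front invading an unstable state. In this paper particles split in two at rate $1$ and diffuse with variance $2$ per unit time, so that the front has speed $2$. Chauvin and Rouault \cite{CR} found the probability that it moves faster. For $v<2$, Derrida and Shi \cite{DS17} proved that $\P(X_{\max}(t)\le vt)$ decays exponentially, at rate $(\sqrt2-1)(2-v)$ if $v\ge 2-2\sqrt2$ and at rate $1+v^2/4$ otherwise. The prefactors and the conditioned process were later obtained by Chen, He and Mallein \cite{CHM}.

In these results the front is slowed down by a single particle, the first one, which postpones its branching. Derrida and Shi stress that their formula depends on this. When the population saturates at a large size $N$, as in the models of Brunet and Derrida \cite{BD}, a developed front can be slow only if many interacting particles behave atypically all the time. For such models the typical speed $2-\pi^2/\ln^2N+\cdots$ has been established \cite{BG,MMQ}, fluctuations have been studied \cite{BDMM,Maillard}, and bounds are known for fast fronts \cite{DS16}. For slow fronts there is a non-rigorous theory due to Meerson and Sasorov \cite{MS}, but to our knowledge no large deviation function has been identified rigorously. We do this for the two standard saturation mechanisms.

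\medskip

\noindent{\bf Coalescence.} Fix $N>0$. Two particles $X_i,X_j$ of the BBM now merge at rate $\frac2N$ per unit of their intersection local time $\int\delta_0(X_i-X_j)\d s$. We start from a Poisson process of intensity $N$ (the equilibrium density) on $(-\infty,0]$, understood as the limit of its restrictions to bounded intervals. Write
$$f(u):=u(1-u),\qquad H:={\bf 1}_{(-\infty,0]},$$
and consider the noisy F-KPP equation, driven by a space-time white noise $\dot B$:
\begin{equation}\label{spde}
\partial_tu=u''+f(u)+\sqrt{2f(u)/N}\,\dot B,\qquad u(0,\cdot)=H .
\end{equation}
It has a $[0,1]$-valued weak solution, unique in law. By Shiga's duality \cite{Shiga,DMS}, the particle system started from $x_1,\dots,x_n$ satisfies $\P(X_{\max}(t)\le x)=\E\prod_i(1-u(t,x-x_i))$. For our initial condition this gives
\begin{equation}\label{p}
p_N(t,x):=\P(X_{\max}(t)\le x)=\E\exp\Big(-N\int_x^\infty u(t,y)\d y\Big).
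\end{equation}
Define
\begin{equation}\label{Phi}
\Phi(v):=\sup_g\int_0^1\Big(2\sqrt{|g'(u)|\,f(g(u))\,f(u)}-v\,g(u)\Big)\d u ,
\end{equation}
the supremum being over absolutely continuous nonincreasing $g:[0,1]\to[0,1]$. The function $\Phi$ is finite and convex, hence continuous.

\begin{theorem}\label{t:coal}
For all $N>0$ and $v\in\R$, the limit $\psi_N(v):=-\lim_{t\to\infty}\frac1t\ln p_N(t,vt)$ exists, and
\begin{equation}\label{main}
N\Phi(v)-610\,\big(N\Phi(v)\big)^{1/3}\;\le\;\psi_N(v)\;\le\;N\Phi(v).
\end{equation}
Moreover, $\Phi$ vanishes on $[2,\infty)$, and
\begin{equation}\label{props}
\Phi(-v)=\Phi(v)+v,\qquad \Phi(0)=\frac13,\qquad \Phi(v)\asymp \ee^{-\pi/\sqrt{2-v}}\quad\hbox{on }[0,2).
\end{equation}
\end{theorem}

Here $\asymp$ means that the ratio of the two sides lies between two positive constants. As \eqref{main} is not asymptotic, $v$ may depend on $N$: we have $\psi_N(v)/(N\Phi(v))\to1$ whenever $N\Phi(v)\to\infty$. For $0\le v<2$ this condition reads $\ln N-\pi/\sqrt{2-v}\to\infty$. The formula therefore holds all the way up to the Brunet--Derrida speed.

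For $|v|<2$, the supremum in \eqref{Phi} is described by a decreasing front $U$, going from $1$ to $0$, and by its mirror image $W(x)=U(-x)$. They satisfy
\begin{equation}\label{wave}
U''+vU'+f(U)(1-2W)=0,\qquad W''-vW'+f(W)(1-2U)=0,
\end{equation}
\begin{equation}\label{first}
U'W'+f(U)f(W)=0 ,
\end{equation}
see Lemma \ref{l:wave}. These equations, in other variables, and the predictions \eqref{props} are due to Meerson and Sasorov \cite{MS}. They treated random walkers with reactions $A\rightleftharpoons2A$ by a WKB approximation, and {\it assumed} that the optimal history is a travelling wave. Assumptions of this kind fail in some particle systems \cite{BoD}. The next theorem shows that this one is right. Let
$$R(t):=\inf\Big\{x:\ N\int_x^\infty u(t,y)\d y\le1\Big\}$$
be the point beyond which the population of \eqref{spde} amounts to one individual.

\begin{theorem}\label{t:shape}
Let $0<v<2$. Every limit point of $-\frac1t\ln\P(R(t)\le vt)$, as $t\to\infty$, satisfies the bounds \eqref{main}. For every continuous $\varphi$ with compact support,
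$$\lim_{N\to\infty}\limsup_{t\to\infty}\E\Big[\frac1t\int_0^t\inf_{a\in\R}\big\|\varphi*\big(u(s,\cdot)-U(\cdot-a)\big)\big\|_\infty\d s\;\Big|\;R(t)\le vt\Big]=0 .$$
\end{theorem}

\noindent{\bf Selection.} In the $N$-BBM there are $N$ particles, all initially at $0$, and the leftmost one is removed at each branching. For $\theta>0$, let $Q_\theta$ solve
\begin{equation}\label{Q}
Q''-vQ'+Q^2-Q=-\theta Q,\qquad Q(0)=1,\quad Q'(0)=0 .
\end{equation}
Let $\Theta(v)$ be the infimum of the set $A$ of those $\theta$ for which there is $x_0>0$ with $Q_\theta(x_0)=0$ and $Q_\theta'<0$ on $(0,x_0]$.

\begin{theorem}\label{t:sel}
Let $0\le v<2$ and $N\ge1$. For the $N$-BBM, the limit $\chi_N(v):=-\lim_{t\to\infty}\frac1t\ln\P(X_{\max}(t)\le vt)$ exists, and
$$N\Theta(v)-12\sqrt{N\Theta(v)\ln(2N)}\;\le\;\chi_N(v)\;\le\;N\Theta(v).$$
Moreover, $0<\Theta(v)\le\Theta(0)=\frac13$.
\end{theorem}

In both models, a submartingale built from the travelling wave bounds the probability from below. The main difficulty is to exclude all time-dependent strategies. For coalescence, we measure the position of the front by a weighted average of its level sets, as in the variational principle of Benguria and Depassier \cite{BeD} for deterministic speeds. We apply this functional after smoothing $u$ with the {\it nonlinear} deterministic flow. For selection, we compare the process with an F-KPP equation subject to random kicks, and follow the Legendre transform of the logarithm of its solution.

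Sections \ref{s:lb} and \ref{s:ub} contain the lower and the upper bound for the probability in Theorem \ref{t:coal}. Theorem \ref{t:shape} is proved in Section \ref{s:shape}, and Theorem \ref{t:sel} in Section \ref{s:sel}. Section \ref{s:concl} lists what remains open.

\section{Lower bound}\label{s:lb}

We write $u_t=u(t,\cdot)$ and $\langle a,b\rangle=\int ab\d x$. Let $T_t$ be the heat semigroup, with kernel $k_t(x)=(4\pi t)^{-1/2}\ee^{-x^2/4t}$. The noise in \eqref{spde} defines an orthogonal martingale measure $M$ of intensity $\frac2Nf(u)\d x\d t$. Since $0\le f(u)\le u$,
\begin{equation}\label{tails}
\E\, u_t\le\ee^tT_tH,\qquad \E(1-u_t)\le T_t(1-H).
\end{equation}
These Gaussian tails allow us to test \eqref{spde} against any smooth $w_s(x)\ge0$ which, with its derivatives, is integrable at $-\infty$ and grows at most exponentially at $+\infty$. By It\^o's formula, $Y_s:=\ee^{-N\langle u_s,w_s\rangle}$ satisfies
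\begin{equation}\label{ito}
\mathrm{d}Y_s=-NY_s\Big[\langle u_s,\partial_sw_s+w_s''\rangle+\langle f(u_s),f(w_s)\rangle\Big]\d s+\mathrm{d}(\hbox{local martingale}).
\end{equation}
We use the following lemma, whose proof ends this section.

\begin{lemma}\label{l:wave}
{\rm (i)} For $|v|<2$, the system \eqref{wave}--\eqref{first} has a unique solution on $\R$ with $0<U<1$, $U'<0$ and $W(x)=U(-x)$. It satisfies
\begin{equation}\label{lambda}
U'=-\lambda f(U),\qquad W'=f(W)/\lambda,\qquad\hbox{where }\tfrac16\le\lambda(x)\le6 .
\end{equation}
The supremum in \eqref{Phi} is attained at $g_*:=W\circ U^{-1}$, and
$$\Phi(v)=\int W^2f(U)\d x=\int U^2f(W)\d x .$$
{\rm (ii)} The function $\Phi$ vanishes on $[2,\infty)$ and satisfies \eqref{props}.
\end{lemma}

Let $|v|<2$ and take $w_s(x)=W(x-vs)$. In the moving frame, the bracket in \eqref{ito} equals
\begin{equation}\label{bracket}
\int f(W)\big[f(u)-(1-2U)u\big]\d x=\int f(W)\big[U^2-(u-U)^2\big]\d x\le\Phi(v).
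\end{equation}
Since $Y$ is bounded, $\ee^{N\Phi(v)s}Y_s$ is a submartingale. Also, $\int_{vt}^\infty u_t\le\langle u_t,w_t\rangle+\int_0^\infty(1-W)$. Therefore
\begin{equation}\label{lb}
p_N(t,vt)\ge\exp\Big(-N\Phi(v)\,t-N\int_{-\infty}^0W-N\int_0^\infty(1-W)\Big).
\end{equation}
For $v\le-2$ the same argument applies with $U\equiv1$, and with $1-W$ the usual F-KPP wave of speed $|v|$. Indeed the second equation of \eqref{wave} then holds, and integrating it gives $\int f(W)=|v|=\Phi(v)$. For $v\ge2$ we use that $p_N(t,\cdot)$ is nondecreasing and that $\Phi(2-)=0$. The right inequality in \eqref{main} follows, once the limit is known to exist.

\medskip

\noindent{\it Existence of the limit.} We use the self-duality of \eqref{spde}, known on lattices from \cite{AS}. Let $\tilde u$ be an independent copy of $u$, let $w_r(z)=\tilde u_r(x+y-z)$, and set $F_\varepsilon(s,r)=\E\,\ee^{-N\langle u_s,T_\varepsilon w_r\rangle}$. Apply \eqref{ito} in each variable. The terms with second derivatives cancel, so
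$$|\partial_sF_\varepsilon-\partial_rF_\varepsilon|\le N\,\E\big|\langle f(u_s),f(T_\varepsilon w_r)\rangle-\langle f(T_\varepsilon u_s),f(w_r)\rangle\big| .$$
By \eqref{tails}, the right side is bounded on bounded sets of $(s,r)$ and tends to $0$ with $\varepsilon$. Hence $p_N(s+r,x+y)=\E\,\ee^{-N\langle u_s,w_r\rangle}$. Since $\langle u_s,w_r\rangle\le\int_x^\infty u_s+\int_y^\infty\tilde u_r$, we obtain
$$p_N(s+r,x+y)\ge p_N(s,x)\,p_N(r,y).$$
Thus $t\mapsto-\ln p_N(t,vt)$ is subadditive. It is locally bounded by \eqref{lb}, and Fekete's lemma applies.

\begin{proof}[Proof of Lemma \ref{l:wave}]
(i) For $a\in(0,1)$, solve \eqref{wave} with $U(0)=W(0)=a$ and $-U'(0)=W'(0)=f(a)$. Uniqueness for the Cauchy problem gives $W(x)=U(-x)$. The left side of \eqref{first} has zero derivative, so \eqref{first} holds. In particular $U'<0<W'$ as long as $(U,W)\in(0,1)^2$.

For $x>0$, the pair can leave this square only through $U=0$ or through $W=1$. In the first case $U'\ne0$ at the exit point, because $U$ solves a linear homogeneous equation. In the second case $W'\neq0$, for the same reason. By \eqref{first} the two cases cannot occur together, so they define two disjoint open sets of values of $a$.

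When $a\to0$, the functions $U/a$ and $W/a$ converge locally uniformly to nonzero solutions of $y''\pm vy'+y=0$. These oscillate because $|v|<2$, so the first case occurs. When $a\to1$, the same argument for $1-U$ and $1-W$ shows that the second case occurs. By connectedness, for some $a$ the pair never leaves the square.

For such a solution, $r=-U'/U$ satisfies $r'\ge r^2-2r-1$, and $\tilde r=-U'/(1-U)$ satisfies $-\tilde r'\ge\tilde r^2-2\tilde r-1$. Neither blows up, so both are at most $3$. Hence $\lambda:=-U'/f(U)=r+\tilde r\le6$. By \eqref{first}, $W'=f(W)/\lambda$ and $\lambda(x)\lambda(-x)=1$. This proves \eqref{lambda}, which shows that $U$ tends exponentially fast to $1$ at $-\infty$ and to $0$ at $+\infty$.

Let $g$ be as in \eqref{Phi}. Multiplying the equation for $U$ by $g(U)$ and integrating, we get
$$v\int_0^1g=\int\Big[|g'(U)|\,U'^2+f(U)f(g(U))+f(U)\big(g(U)-W\big)^2-f(U)W^2\Big]\d x .$$
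The first two terms contribute at least $2\int_0^1\sqrt{|g'|f(g)f}$. So the integral in \eqref{Phi} is at most $\int W^2f(U)$, and by \eqref{first} equality holds if and only if $g=g_*$. The second expression for $\Phi(v)$ follows by reflection. Finally,
\begin{equation}\label{F}
U'=-F(U),\qquad F:=\sqrt{f\,f(g_*)/|g_*'|},
\end{equation}
so the uniqueness of the maximizer, together with $U(0)=g_*(U(0))$, gives that of $U$.

(ii) We have $2\sqrt{|g'|f(g)f}\le u|g'|+g$ and $\int u|g'|\le\int g$. Hence $\Phi(v)=0$ for $v\ge2$. Replacing $g(u)$ by $1-g(1-u)$ gives $\Phi(-v)=\Phi(v)+v$. For $v=0$ the solution is $U=1-W=(1+\ee^x)^{-1}$, so $\Phi(0)=\int_0^1(1-u)^2\d u=\frac13$.

Since $\Phi$ is continuous and positive on $[0,2)$, it remains to estimate it for $\frac32\le v<2$. All constants below are independent of $v$. Let $\gamma=\sqrt{1-v^2/4}$, and define $\ell$ by $W(\ell)=\frac12$. From \eqref{wave},
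$$\lambda'=(1-2U)\lambda^2-v\lambda+1-2W .$$
On $[\ell,\infty)$ this gives $\lambda'\le\lambda(\lambda-v)$. As $\lambda$ does not tend to $0$, we have $\lambda\ge v$ there. Since $\lambda(0)=1$, it follows that $\ell>0$.

On $[0,\ell]$ we have $U\le W\le\ee^{-(\ell-x)/6}$. So $\mu:=\lambda-v/2$ satisfies
\begin{equation}\label{ric}
\mu'=\mu^2+\gamma^2-b(x),\qquad 0\le b(x)\le74\,\ee^{-(\ell-x)/6}.
\end{equation}
The angle $\vartheta=\arctan(\mu/\gamma)$ goes from $O(\gamma)$ at $0$ to $\frac\pi2-O(\gamma)$ at $\ell$, and $\vartheta'=\gamma-\gamma^{-1}b\cos^2\vartheta$. In particular $\vartheta'\le\gamma$, which gives $\cos\vartheta(x)\le\gamma(\ell-x+C)$. Thus $\int_0^\ell\gamma^{-1}b\cos^2\vartheta=O(\gamma)$, and
$$2\ell=\frac\pi\gamma+O(1)=\frac{\pi}{\sqrt{2-v}}+O(1).$$
Integrating \eqref{ric} also gives $\int_0^\ell(\lambda-1)^2=O(1)$. By \eqref{lambda},
$$\ln\frac{U(\ell)}{1-U(\ell)}=-\int_0^\ell\Big(\lambda+\frac1\lambda\Big)\d x=-2\ell+O(1).$$

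We finally check that $\Phi(v)\asymp U(\ell)$. By \eqref{lambda}, $\int_\ell^\infty W^2f(U)\asymp U(\ell)$. For $0\le x\le\ell$,
$$(W^2U)(x)\le CU(\ell)\exp\Big(-\int_x^\ell\Big(\frac2\lambda-\lambda\Big)\Big)\le C'U(\ell)\,\ee^{-(\ell-x)/2},$$
because $2/\lambda-\lambda\ge\frac12-C(\lambda-1)^2$. For $x\le0$ we have $(W^2U)(x)\le(W^2U)(-x)$. These three estimates give the claim.
\end{proof}

\section{Upper bound}\label{s:ub}

There is nothing to prove for $v\ge2$. For $v\le-2$, let $\Xi_t=\int(u_t-H)$. Then $\ee^{-N\Xi_t}$ is a positive local martingale, and $\int_x^\infty u_t\ge\Xi_t-x$. Hence $p_N(t,vt)\le\ee^{Nvt}$, so that $\psi_N(v)=N\Phi(v)$ exactly. From now on $|v|<2$.

Let $S_r$ be the flow of the deterministic equation $\partial_rq=q''+f(q)$. Fix $\delta\in(0,1]$ and set
$$m_t:=S_\delta u_t,\qquad \eta:=\frac1{N\sqrt\delta}.$$
Given $u=u_t$, let $\Gamma_{r,r'}(x,y)$ be the fundamental solution, from time $r$ to time $r'$, of the linearized equation $\partial_r\phi=\phi''+f'(S_ru)\phi$. Write $\Gamma=\Gamma_{0,\delta}$. Since $|f'|\le1$ on $[0,1]$,
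\begin{equation}\label{G1}
0\le\Gamma_{0,r}(x,y)\le\ee^rk_r(x-y)\le r^{-1/2},\qquad 0<r\le1 .
\end{equation}
For $q=S_ru$ we have $\partial_rf(q)=(f(q))''+f'(q)f(q)+2q'^2$. So $f(q)$ is a supersolution of the linearized equation, and
\begin{equation}\label{G2}
\int\Gamma(x,y)f(u_t(y))\d y\le f(m_t(x)).
\end{equation}
The smoothed front obeys the F-KPP equation with almost no change in the reaction term:

\begin{lemma}\label{l:smooth}
For each $x$,
\begin{equation}\label{dm}
\mathrm{d}m_t(x)=\big[m_t''+f(m_t)-J_t\big](x)\d t+\int\Gamma(x,y)\,M(\mathrm{d}t,\mathrm{d}y),
\end{equation}
where $0\le J_t\le4\eta f(m_t)$.
\end{lemma}

\begin{proof}
Modify $f$ outside $[0,1]$ so that it is smooth with compact support. Then $u\mapsto S_\delta u(x)$ has bounded derivatives of orders one to three for the supremum norm. At a $[0,1]$-valued $u$,
$$DS_\delta(u)\phi=\Gamma\phi,\qquad D^2S_\delta(u)[\phi,\phi]=-2\int_0^\delta\Gamma_{r,\delta}\big[(\Gamma_{0,r}\phi)^2\big]\d r .$$
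Let $u^\varepsilon_t=T_\varepsilon u_t$. By \eqref{tails}, $u_t^\varepsilon-T_\varepsilon H$ is an It\^o process in the Sobolev space $W^{1,2}(\R)$. Its drift is $(u_t^\varepsilon)''+T_\varepsilon f(u_t)$ and its martingale part is $\int k_\varepsilon(\cdot-y)M(\mathrm{d}t,\mathrm{d}y)$. We apply It\^o's formula in this Hilbert space to $m_t^\varepsilon(x):=S_\delta u^\varepsilon_t(x)$, writing $\Gamma^\varepsilon$ for the kernels attached to $u_t^\varepsilon$.

Since $\partial_rS_ru_t^\varepsilon$ solves the linearized equation, we have $\Gamma^\varepsilon[(u_t^\varepsilon)''+f(u_t^\varepsilon)]=(m_t^\varepsilon)''+f(m_t^\varepsilon)$. The first-order part of the drift is therefore
$$(m_t^\varepsilon)''+f(m_t^\varepsilon)+\Gamma^\varepsilon\big[T_\varepsilon f(u_t)-f(T_\varepsilon u_t)\big].$$
Let $\varepsilon\to0$. The last term tends to $0$ boundedly. By parabolic regularity, $m^\varepsilon_t(x)$ and $(m^\varepsilon_t)''(x)$ converge boundedly. By the Feynman--Kac formula, the kernel of $\Gamma^\varepsilon_{0,r}T_\varepsilon$ converges pointwise to $\Gamma_{0,r}$, and it is at most $\ee^rk_{r+\varepsilon}$. Since $\int k_{r+\varepsilon}^2\le r^{-1/2}$ is integrable at $r=0$, the second-order term and the stochastic integral converge as well. We obtain \eqref{dm} with
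$$J_t=\frac2N\int_0^\delta\Gamma_{r,\delta}\Big[\int\Gamma_{0,r}(\cdot,y)^2f(u_t(y))\d y\Big]\d r .$$
By \eqref{G1}, \eqref{G2} and $\Gamma_{r,\delta}\Gamma_{0,r}=\Gamma$, this is at most $\frac{4\sqrt\delta}Nf(m_t)\le4\eta f(m_t)$.
\end{proof}

Let $g:[0,1]\to[0,\ee^{-\delta}]$ be nonincreasing, Lipschitz and piecewise $C^1$, and assume that
\begin{equation}\label{h}
h:=(1-4\eta)\,g-\ee^\delta g^2-\eta|g'|\ge0 .
\end{equation}
Put $G(u)=\int_0^ug$ and $\kappa=G(1)$, and consider
$$V_t:=\int\big[G(m_t(x))-\kappa H(x)\big]\d x .$$
We apply It\^o's formula to $G(m_t(x))$ and integrate in $x$. The ordinary and stochastic Fubini theorems apply, because \eqref{tails} and interior parabolic estimates show that $|m_t-H|$, $|m_t'|$ and $|m_t''|$ have expectations with Gaussian tails.

By \eqref{G1} and \eqref{G2}, $\mathrm{d}\langle m(x)\rangle_t\le2\eta f(m_t(x))\d t$. After an integration by parts, the drift of $V$ is thus at least
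$$\int\Big[|g'(m)|\,m'^2+f(m)\big((1-4\eta)g(m)-\eta|g'(m)|\big)\Big]\d x .$$
By the Cauchy--Schwarz inequality, the bound $\int\Gamma(x,y)\d x\le\ee^\delta$, and \eqref{G2},
$$\frac N2\frac{\mathrm{d}\langle V\rangle_t}{\mathrm{d}t}=\int\Big(\int g(m(x))\Gamma(x,y)\d x\Big)^2f(u_t(y))\d y\le\ee^\delta\int g(m)^2f(m)\d x .$$
The difference of these two bounds is $\int[|g'(m)|m'^2+f(m)h(m)]\d x$. Since $m$ goes from $1$ to $0$, completing the square shows that it equals $\Lambda+{\cal D}(m)$, where
$$\Lambda:=2\int_0^1\sqrt{|g'|fh}\d u,\qquad {\cal D}(m):=\int\Big(\sqrt{|g'(m)|}\;m'+\sqrt{f(m)h(m)}\Big)^2\d x .$$
No monotonicity of $m$ is needed here. The exponential supermartingale attached to the martingale part of $-NV$ now gives
$$\E\exp\Big(-N(V_t-V_0)+N\Lambda t+N\int_0^t{\cal D}(m_s)\d s\Big)\le1 .$$

We have $T_\delta u_t\le m_t\le\ee^\delta T_\delta u_t$, so $G(m_t)\le\min(\kappa,T_\delta u_t)$. As $\int_0^\infty T_\delta H\le1$, it follows that $V_t\le\kappa vt+1+\int_{vt}^\infty u_t$ and that $V_0\ge-1$. Consequently
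\begin{equation}\label{key}
\E\exp\Big(-N\int_{vt}^\infty u_t\d x+N\int_0^t{\cal D}(m_s)\d s\Big)\le\ee^{2N-N(\Lambda-\kappa v)t}.
\end{equation}

It remains to choose $\delta$ and $g$. Write $\Phi=\Phi(v)$, and note that $\Phi\le\Phi(-2)=2$. The left inequality in \eqref{main} is trivial if $(N\Phi)^{2/3}\le610$. Otherwise take
$$\delta=(N\Phi)^{-2/3},\qquad\hbox{so that}\qquad\eta=\Phi\delta\le\tfrac1{305}.$$
The set $I=\{u:f(u)\ge37\eta\}$ is then an interval $[a,1-a]$ with $a\le74\eta$. Let $c=(1-4\eta)\ee^{-\delta}$. We take $g=c\,g_*$ on $I$, and extend it continuously by constants.

By \eqref{lambda}, $f(g_*)=\lambda^2f|g_*'|$, where $\lambda$ is evaluated at $U^{-1}(u)$. Thus on $I$,
\begin{equation}\label{hI}
h=c\big[(1-4\eta)f(g_*)-\eta|g_*'|\big]\ge c\,f(g_*)\Big(1-\frac{37\eta}f\Big)\ge0 ,
\end{equation}
and $h\ge0$ outside $I$ because $g\le c$. So \eqref{h} holds. Moreover $\sqrt{|g_*'|f(g_*)f}\le6|g_*'|f$ and $\int|g_*'|=1$. Hence
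$$\Lambda\ge2c\int_0^1\sqrt{|g_*'|f(g_*)f}\,\Big(1-\frac{37\eta}f\Big)_+\d u\ge c\Big(2\int_0^1\sqrt{|g_*'|f(g_*)f}\d u-444\eta\Big).$$
Since $|\kappa-c\int g_*|\le74\eta$, we get $\Lambda-\kappa v\ge c\Phi-592\eta\ge\Phi-\delta\Phi-600\eta$. With our choice of $\delta$,
\begin{equation}\label{value}
N(\Lambda-\kappa v)\ge N\Phi-610(N\Phi)^{1/3}.
\end{equation}
Together with \eqref{p} and \eqref{key}, this completes the proof of Theorem \ref{t:coal}.

\section{The conditioned front}\label{s:shape}

Let $0<v<2$. Since $\P(R(t)\le vt)\le\ee\,p_N(t,vt)$, the upper bound on this probability follows from Theorem \ref{t:coal}.

For the lower bound, fix $0<v'<v$ and $\varepsilon>0$. Let $(U,W)$ be the pair of speed $v'$, translated so that $W(0)=\frac12$. We use \eqref{ito} with
$$w_s(x)=\tilde W(x-v's),\qquad\tilde W(x)=W(x)+\varepsilon\ee^{v'x}.$$
We have $\tilde W''-v'\tilde W'=W''-v'W'$ and $f(\tilde W)\le f(W)+\varepsilon\ee^{v'x}{\bf 1}_{\{x<0\}}$. By \eqref{bracket}, the bracket in \eqref{ito} is at most $\Phi(v')+\varepsilon/v'$. Hence
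$$\E\,Y_t\ge Y_0\,\ee^{-N(\Phi(v')+\varepsilon/v')t}.$$
On the event $\{R(t)>vt\}$ we have $Y_t\le\exp(-\varepsilon\ee^{v'(v-v')t})$, which is negligible, and $Y_t\le1$ always. Letting $t\to\infty$, then $\varepsilon\to0$ and $v'\to v$, we obtain
\begin{equation}\label{lbR}
\limsup_{t\to\infty}-\frac1t\ln\P(R(t)\le vt)\le N\Phi(v).
\end{equation}

We return to the pair of speed $v$, and to the choices of $\delta$ and $g$ made in Section \ref{s:ub}. Restrict the expectation in \eqref{key} to $\{R(t)\le vt\}$ and apply Jensen's inequality. By \eqref{value} and \eqref{lbR},
\begin{equation}\label{deficit}
\limsup_{t\to\infty}\E\Big[\frac1t\int_0^t{\cal D}(m_s)\d s\;\Big|\;R(t)\le vt\Big]\le610\,\Phi^{1/3}N^{-2/3}.
\end{equation}

We claim that, for large $N$, a small value of ${\cal D}(m)$ forces $m$ to be uniformly close to a translate of $U$. Consider a sequence $N\to\infty$ and $C^1$ functions $m^N:\R\to[0,1]$, going from $1$ to $0$, with ${\cal D}(m^N)\to0$. Translate them so that $m^N(0)=U(0)$. By \eqref{hI}, uniformly on each compact $K\subset(0,1)$, we have $|g'|\to|g_*'|>0$ and $F_N:=\sqrt{fh/|g'|}\to F$, where $F$ is the smooth function in \eqref{F}. Therefore
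$$\int_{\{m^N\in K\}}\big((m^N)'+F_N(m^N)\big)^2\d x\to0 .$$
Gronwall's lemma, applied up to the exit from $K$, shows that $m^N\to U$ locally uniformly. An upcrossing of a fixed interval $[a,b]\subset K$ would contribute at least $4\int_a^bF_N$ to the last integral, so there is none for large $N$. The convergence is thus uniform on $\R$, and the claim follows.

Finally,
$$\|\varphi*(u_s-m_s)\|_\infty\le\|T_\delta\varphi-\varphi\|_1+\delta\|\varphi\|_1,$$
which tends to $0$ as $N\to\infty$. The integrand in Theorem \ref{t:shape} is bounded, so the theorem follows from the claim, \eqref{deficit} and Markov's inequality.

\section{Selection}\label{s:sel}

Fix $0\le v<2$ and write $\Theta=\Theta(v)$. We use the usual monotone coupling (see \cite{BG,Maillard}). Say that one configuration dominates another if it has at least as many particles to the right of each point. Pair the particles by rank from the right, give paired particles the same increments and branching clocks, and pair them again after each jump. Domination is then preserved between two $N$-BBMs. It is also preserved between an $N$-BBM and any BBM, initially dominated by it, which is kept to at most $N$ particles by deleting particles or suppressing births.

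In particular, $\pi(t,x):=\P(X_{\max}(t)\le x)$ satisfies $\pi(s+r,x+y)\ge\pi(s,x)\pi(r,y)$. As $\pi(t,vt)\ge(\ee^{-t}/2)^N$, the limit $\chi_N(v)$ exists.

\subsection{Lower bound}

Let $\theta\in A$. Extend $Q_\theta$ by $1$ on $(-\infty,0]$ and by $0$ on $[x_0,\infty)$, and call the result $\bar Q$. In the sense of distributions,
$$\bar Q''-v\bar Q'+\bar Q^2-\bar Q\ge-\theta\bar Q .$$
Consider $\prod_i\bar Q(X_i(t)-vt)$. A branching duplicates one factor. The removal which follows cannot decrease the product, since $0\le \bar Q\le1$. By the It\^o--Tanaka formula, $\ee^{N\theta t}\prod_i\bar Q(X_i(t)-vt)$ is a submartingale. Hence $\pi(t,vt+x_0)\ge\ee^{-N\theta t}$. Multiplying by $\pi(1,v-x_0)>0$ gives $\chi_N(v)\le N\theta$, and so $\chi_N(v)\le N\Theta$.

\subsection{The critical profile}

Let $\Pi(q)=q^3/3-(1-\theta)q^2/2$. Along \eqref{Q}, the energy $Q'^2/2+\Pi(Q)$ has derivative $vQ'^2\ge0$. If $\theta>\frac13$, then $\Pi<\Pi(1)$ on $[0,1)$, so $\theta\in A$. For $v=0$ the energy is conserved, and $A=(\frac13,\infty)$.

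The set $A$ is open. So is the set $A'$ of those $\theta$ for which $Q_\theta'$ returns to $0$ while $Q_\theta$ is still positive, because $Q_\theta''\ne0$ at such a point. As $\theta\to0$, the function $(Q_\theta-1+\theta)/\theta$ tends in $C^1_{\rm loc}$ to an oscillating solution of $y''-vy'+y=0$. Thus $A'$ contains all small $\theta$. It follows that $0<\Theta\le\frac13$ and that $\Theta\notin A\cup A'$.

Consequently $Q:=Q_\Theta$ is positive and strictly decreasing on $(0,\infty)$. Its derivatives tend to $0$ and its limit is $0$ or $1-\Theta$. The second value is excluded because $\Pi(1-\Theta)<\Pi(1)$. Define on $(0,\infty)$
$$z=-\frac{Q'}Q,\qquad\omega=z'=z^2+vz+Q-1+\Theta,\qquad\rho=\ee^{-vx}Q^2z .$$
Differentiating gives $\omega'=(2z+v)\omega-zQ$, that is, $(\ee^{-vx}Q^2\omega)'=-\rho Q$. Since $Q^2\omega=Q'^2-QQ''$ vanishes at infinity,
$$\ee^{-vx}Q(x)^2\omega(x)=\int_x^\infty\rho Q=\int_x^\infty\ee^{-vy}Q^2|Q'|\d y .$$
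Using $v\ge0$, we deduce that
\begin{equation}\label{omega}
0<\omega\le\frac Q3,\qquad\int_0^\infty\rho Q=\Theta .
\end{equation}
In particular $z$ is increasing, and $z^2\le\omega+1\le\frac43$.

\subsection{Upper bound}

Let $\hat S_s$ be the flow of $\partial_sq=q''+q^2-q$. By McKean's formula, $\hat S_sq(x)$ is the expected product of $q$ over the particles of a free BBM started at $x$. Let ${\cal C}$ be the set of nonzero nonincreasing $q:\R\to[0,1]$ which decay faster than any exponential at $+\infty$. It is preserved by $\hat S_s$. For $q\in{\cal C}$ and $\zeta>0$, put
$$L_q(\zeta):=\sup_x\big(\zeta x+\ln q(x)\big),\qquad {\cal V}(q):=\frac{\int_0^\infty\rho\,L_q(z)}{\int_0^\infty\rho},\qquad\bar z:=\frac{\int_0^\infty\rho z}{\int_0^\infty\rho}.$$
Then ${\cal V}(H)=0$, and for $\tau\ge0$,
\begin{equation}\label{Vprop}
\ln q(-x)\le{\cal V}(q)+\bar zx,\qquad{\cal V}\big(\min(1,\ee^\tau q)\big)\le{\cal V}(q)+\tau .
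\end{equation}

\begin{lemma}\label{l:leg}
For $q\in{\cal C}$ and $\delta>0$, we have ${\cal V}(\hat S_\delta q)\le{\cal V}(q)-(\Theta+\bar zv)\delta$.
\end{lemma}

\begin{proof}
Let $q_s=\hat S_sq$, which is smooth and positive for $s>0$. Since $\hat S_s\le T_s$, the function $s\mapsto L_{q_s}(\zeta)-\zeta^2s$ is nonincreasing. The increment of $L_{q_s}(\zeta)$ over $[0,\delta]$ is therefore at most the integral of its almost everywhere derivative. Where this derivative exists, it is that of $\ln q_s$ at the smallest maximizer $\xi$ in the definition of $L_{q_s}(\zeta)$. It thus equals
$$\zeta^2-1+Y-\Omega,\qquad\hbox{where }Y=q_s(\xi),\quad\Omega=-(\ln q_s)''(\xi)\ge0 .$$

Fix $s$ and take $\zeta=z(\sigma)$, so that $\xi$, $Y$ and $\Omega$ become functions of $\sigma>0$. Since $z^2-1+Q-\omega=-\Theta-vz$, it suffices by Tonelli's theorem to prove that
\begin{equation}\label{goal}
\int\rho\,(\Omega-Y)\d\sigma\ge\int\rho\,(\omega-Q)\d\sigma .
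\end{equation}
The function $\xi$ is nondecreasing, and $-(\ln q_s)'(\xi)=z$. Hence $Y$ is nonincreasing, and almost everywhere $\Omega\,\xi'=\omega$ and $Y'=-zY\omega/\Omega$. Let $r=Y/Q$ and $\beta=\ee^{-v\sigma}\omega$. From $\Omega\ge2r\omega-r^2\omega^2/\Omega$ we get
$$\rho\,\Omega\ge2\rho r\omega+\beta YY' .$$
By \eqref{omega}, $-\beta'=\rho(Q-2\omega)/Q^2\ge0$, $\beta(0)=\int\rho Q$ and $\beta(\infty)=0$. Also $\int_0^\sigma(-2YY')\le1-Y(\sigma)^2$. Therefore
$$-\int\beta YY'\le\frac12\int(-\beta')(1-Y^2)=\int\rho\Big[\frac Q2-\Big(\frac Q2-\omega\Big)r^2\Big].$$
Combining the last two displays,
$$\int\rho\,(\Omega-Y)\ge\int\rho\Big[\Big(\frac Q2-\omega\Big)(r-1)^2+\omega-Q\Big],$$
and \eqref{goal} follows because $\omega\le Q/2$.
\end{proof}

Let $\delta=\sqrt{\ln(2N)/(N\Theta)}$. If $\delta>\frac1{12}$, the left inequality of Theorem \ref{t:sel} is trivial. Otherwise let $n=N-\lceil6N\delta\rceil\ge2$, and consider the following auxiliary process. During each period of length $\delta$, a system of $n$ particles evolves as a BBM, except that births are suppressed once the population reaches $N$. At the end of the period the $n$ rightmost particles are kept. This process is dominated by the $N$-BBM. We study one period, started from $x_1,\dots,x_n$, with a test function $q\in{\cal C}$.

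\medskip

\noindent{\it Growth.} Let $y_1\ge y_2\ge\cdots$ be the positions just before selection. Let $Z_j$ be the positions, and $\nu$ the size, of the free BBM at time $\delta$. Once the size $N$ is reached, the free BBM has no further birth with probability at least $\ee^{-N\delta}$, independently of the motions. So
$$\E\prod_jq(y_j)\le\E\prod_jq(Z_j)+\ee^{N\delta}\,2^{-(N-n)}\,\E\Big[2^{\nu-n}\prod_jq(Z_j)\Big].$$
The last expectation factorizes over the $n$ ancestors. For one ancestor $x$, the number $\nu_1$ of descendants is geometric, and $\E\,2^{\nu_1-1}=(2-\ee^\delta)^{-1}\le\ee^{2\delta}$. Keeping only one tagged descendant in the product, we see that its factor is at most $\ee^{2\delta}T_\delta q(x)\le\ee^{3\delta}\hat S_\delta q(x)$. As $2^{N-n}\ge\ee^{4N\delta}$,
\begin{equation}\label{growth}
\E\prod_jq(y_j)\le2\prod_{i\le n}\hat S_\delta q(x_i).
\end{equation}

\noindent{\it Selection.} Let $\tau$ be exponential with parameter $n$. For fixed positions $y_j$,
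\begin{equation}\label{kick}
\prod_{j\le n}q(y_j)\le\E\prod_{j}\min\big(1,\ee^\tau q(y_j)\big).
\end{equation}
Indeed, we may assume that $q(y_n)=\ee^{-\tau_*}>0$. The event $\{\tau\ge\tau_*\}$ has probability $\ee^{-n\tau_*}$, and on it the product on the right is at least $\ee^{n\tau_*}\prod_{j\le n}q(y_j)$.

\medskip

Let $\tau_1,\tau_2,\dots$ be independent copies of $\tau$, and define $q_0=H$ and $q_j=\hat S_\delta\min(1,\ee^{\tau_j}q_{j-1})$. Take $t=k\delta$, and translate the auxiliary process so that it starts at $-vt$. Iterating \eqref{kick} and \eqref{growth} backwards from time $t$ gives
$$\pi(t,vt)\le2^k\,\E\big[q_k(-vt)^n\big].$$
By \eqref{Vprop} and Lemma \ref{l:leg}, $\ln q_k(-vt)\le\tau_1+\cdots+\tau_k-\Theta t$. Since $q_k^n\le q_k^{n-1}$ and $\E\,\ee^{(n-1)\tau}=n$, we obtain $\pi(t,vt)\le(2n)^k\ee^{-(n-1)\Theta t}$. Consequently
$$\chi_N(v)\ge(N-6N\delta-2)\Theta-\frac{\ln(2N)}\delta\ge N\Theta-12\sqrt{N\Theta\ln(2N)} ,$$
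which completes the proof of Theorem \ref{t:sel}.

\section{Conclusion and remarks}\label{s:concl}

A free BBM is slowed down by one particle during an initial period \cite{DS17}. With saturation, the cost is proportional to $N$ and is paid at a constant rate. By Theorem \ref{t:shape} and \eqref{wave}, the conditioned solution of \eqref{spde} looks like a travelling wave for the reaction term $f(u)(1-2g_*(u))$. This term is bistable, so the conditioning makes the empty state stable. The cost of stopping the front is asymptotic to $N/3$ per unit time in both models.

Theorem \ref{t:coal} implies that $\psi_N(v)>0$ for $v\le2-\pi^2/(\ln N-C)^2$, when $N$ is large. It thus contains the lower half of the Brunet--Derrida formula, first proved for \eqref{spde} by Mueller, Mytnik and Quastel \cite{MMQ}. It does not determine $\psi_N$ when $N\Phi(v)$ stays bounded, which is the range of the theory of \cite{BDMM}.

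Three other points are left open. For the $N$-BBM we have not treated negative speeds: Lemma \ref{l:leg} uses $\omega\le Q/2$, which at the origin requires $\Theta\le\frac12$. For the right end of the support of $u$, in place of $R(t)$, our results give only the upper bound on the probability. Finally, we do not know the true orders of $N\Phi-\psi_N$ and $N\Theta-\chi_N$.

\end{document}
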